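# Extended States of the Slowly Modulated Maxwell Operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray optics describes light in a slowly modulated photonic crystal for long but finite times. We prove that escaping rays produce absolutely continuous spectrum and ballistic transport for all times. The crystal is three-dimensional with bounded measurable weights. The modulation is smooth, periodic on the scale $1/\lambda$ and incommensurate with the crystal, and its amplitude is independent of $\lambda$. In a frequency window with closed isofrequency surfaces, and for most modulation lattices, all of the spectrum except a set of measure $O(\lambda^\infty)$ belongs to the absolutely continuous spectrum. A single nondegenerate escaping periodic ray, stable or not, forces the latter to be nonempty. For small amplitudes it fills the window up to measure $O(\lambda^\infty)$.

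## 1 Introduction

Grading a photonic crystal on a scale much longer than its period bends light along rays. De Nittis and Lein showed that the Maxwell operator of such a medium is a semiclassical pseudodifferential operator [DL14a], and then derived effective dynamics and ray optics from this fact [DL14b, DL17].

Results of this kind control the field on time scales that are at most polynomial in the ratio of the two lengths. They cannot decide whether light ultimately propagates. The medium is in general quasi-periodic, and the tunneling neglected by the adiabatic expansion can change the spectral type. Fedotov and Klopp analyzed this problem for one-dimensional Schrödinger operators using monodromy matrices [FK02]. We treat the three-dimensional Maxwell operator, for which the ray dynamics may be chaotic.

Maxwell's equations for $\Psi=(\mathbf E,\mathbf H)$ read $\mathrm i\partial_t\Psi=\mathbf M\Psi$, where

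$$
\mathbf M=w(\lambda Ax+\varphi)^{-1}\,\mathbf{Rot},\qquad
\mathbf{Rot}=\begin{pmatrix}0&\mathrm i\nabla^\times\\-\mathrm i\nabla^\times&0\end{pmatrix},\qquad
w(\vartheta)=\begin{pmatrix}\varepsilon/\tau_\varepsilon(\vartheta)^2&0\\0&\mu/\tau_\mu(\vartheta)^2\end{pmatrix}.
$$

Here $\lambda\ll1$. The matrix $A$ fixes the lattice of the modulation, and $\varphi\in\mathbb T^3=\mathbb R^3/2\pi\mathbb Z^3$ fixes its position.

**Assumption 1.1 (Material weights).** *The hermitian matrix-valued functions $\varepsilon(x),\mu(x)$ are measurable, periodic with respect to a lattice $\Gamma$, and satisfy $0<c\le\varepsilon,\mu\le C$.*

**Assumption 1.2 (Modulation).** *The functions $\tau_\varepsilon,\tau_\mu\in C^\infty(\mathbb T^3)$ are positive, and $A$ ranges over a compact set $\mathcal A\subset GL(3,\mathbb R)$.*

Interfaces, anisotropy and gyrotropy are all allowed. The operator $\mathbf M$ is selfadjoint for the scalar product weighted by $w$ [DL14a, Theorem 2.1]. We put $\tau=\tau_\varepsilon\tau_\mu$ and write $\omega_n(k)$ for the bands of the unmodulated crystal.

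**Assumption 1.3 (Closed isofrequency surfaces).** *For the frequency $\omega_*>0$ there is a compact set $K\subset\mathbb R^3$, whose translates by the dual lattice $\Gamma^*$ are pairwise disjoint, such that*

$$\{k:\ \tau(\vartheta)\,\omega_n(k)=\omega_*\text{ for some }\vartheta,n\}\subset K+\Gamma^* .$$

By the description of the ground state bands in [DL14a, Theorem 1.4], this holds for *every* crystal and *every* modulation when $\omega_*$ lies below a threshold independent of $\lambda$. It also holds near any gap edge attained at finitely many momenta, if $\tau$ is close enough to $1$.

**Theorem 1.4 (Extended states).** *Under Assumptions 1.1–1.3, let $I$ be a sufficiently small open interval around $\omega_*$. For every $p\ge1$ there is $P$ with the following property. For all small $\lambda$ there is $\mathcal A_\lambda\subset\mathcal A$ with $|\mathcal A\setminus\mathcal A_\lambda|\le\lambda^p$, and for each $A\in\mathcal A_\lambda$ a Borel set $\mathcal E\subset I$, such that for every $\varphi$:*

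1. *$\bigl|\{\omega\in I:\operatorname{dist}(\omega,\sigma(\mathbf M))\le\lambda^P\}\setminus\mathcal E\bigr|\le\lambda^p$.*
2. *For each $\omega\in\mathcal E$ the equation $\mathbf M\Psi=\omega\Psi$ has a nonzero solution*
$$\Psi(x)=\sum_{m\in\mathbb Z^3}e^{\mathrm ik\cdot x}\,e^{\mathrm im\cdot(\lambda Ax+\varphi)}\,u(m;x),\tag{1.1}$$
*with $k\in\mathbb R^3$ and $\Gamma$-periodic $u(m;\cdot)$ whose $L^2$-norms over a cell decay rapidly in $m$.*
3. *Every Borel set $\mathcal E'\subset\mathcal E$ of positive measure carries the spectral measure of a nonzero state $\Phi$ in the absolutely continuous subspace. For some $v>0$ this state satisfies*
$$\lim_{t\to\pm\infty}\bigl\|1_{|x|\le v|t|}\,e^{-\mathrm it\mathbf M}\Phi\bigr\|=0 .$$

*In particular, $|(\sigma(\mathbf M)\cap I)\setminus\sigma_{\rm ac}(\mathbf M)|\le\lambda^p$.*

Because of (1), quasimodes of finite order suffice to detect absolutely continuous spectrum, and ray optics supplies them. A *ray* is an orbit of the Hamiltonian

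$$h_0(r,k)=\tau(Ar+\varphi)\,\omega_n(k),\qquad r=\lambda x .$$

It is *periodic* with period $t_0$ and displacement $\gamma\in2\pi A^{-1}\mathbb Z^3$ if $(r,k)(t+t_0)=(r(t)+\gamma,k(t))$. It is *nondegenerate* if $1$ is not an eigenvalue of its linearized Poincaré map. We count rays up to time shifts and lattice translations.

**Theorem 1.5 (Escaping rays).** *Suppose Assumptions 1.1 and 1.2 hold. Let $\omega_n(k)>0$ be a simple eigenvalue for $k$ in an open ball $B$ that is disjoint from its $\Gamma^*$-translates.*

1. *Suppose Assumption 1.3 holds for $\tau\equiv1$, and $\{\omega_n=\omega_*\}$ has a regular point in $B$ with nonzero Gauss curvature. Then for all $\tau$ in a $C^\infty$-neighborhood of $1$, independent of $\lambda$, Theorem 1.4 applies and*
$$|I\setminus\sigma_{\rm ac}(\mathbf M)|\le\lambda^p\qquad(A\in\mathcal A_\lambda).$$
2. *Let $\tau$ be any modulation satisfying Assumption 1.3. Suppose $\{\tau\omega_n=\omega_*\}$ is a compact regular level set in $\mathbb T^3\times B$. For $A=A_0$, suppose it contains exactly one periodic ray with some given period $t_0$ and primitive displacement $\gamma\ne0$, and that this ray is nondegenerate. If $\mathcal A$ is a small neighborhood of $A_0$ and $p\ge3$, then*
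$$|\sigma_{\rm ac}(\mathbf M)\cap I|\ge c\lambda^2\qquad(A\in\mathcal A_\lambda).$$

The modulation strongly couples about $\lambda^{-3}$ Bloch modes. Thus the waves (1.1) need not be close to any Bloch wave of the crystal, and we have no information on the spacing or regularity of the resulting minibands. The proof avoids both. It bounds only the algebraic complexity of sets of resonant parameters, and at every scale it discards frequencies near the endpoints of polynomially many intervals.

Section 2 passes to an operator on $\mathbb Z^3$. Section 3 contains the multiscale analysis and the proof of Theorem 1.4. Section 4 proves Theorem 1.5. Appendix A collects the semialgebraic tools.

### 1.1 Notation and remarks

We use linear coordinates on momentum space in which $\Gamma^*=\mathbb Z^3$. The matrix $\Omega$ is defined by $\Omega m\cdot x=m\cdot\lambda Ax$, so $\mathrm d\Omega=c\lambda^9\,\mathrm dA$. We fix a compact interval $I_+\subset(0,\infty)$ containing $\bar I$ in its interior.

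Points of $\mathbb Z^3$ are called *sites* and carry the maximum norm. The cube of radius $R$ around $n$ is $\Lambda_R(n)$, and $\Lambda_R=\Lambda_R(0)$. The space $\mathfrak h=L^2(\mathbb R^3/\Gamma,\mathbb C^6)$ has the unweighted scalar product. For $u\in\ell^2(\mathbb Z^3,\mathfrak h)$ we write $\|u\|$ for its norm and $\|u\|_\infty=\sup_m\|u(m)\|$.

A semialgebraic set has *complexity* at most $D$ if it is a Boolean combination of at most $D$ polynomial inequalities of degree at most $D$. Constants $C$ appearing in exponents are absolute.

We do not claim that the spectrum in $I$ is purely absolutely continuous, and we do not treat open isofrequency surfaces.

## 2 The modulated Maxwell operator

### 2.1 The dual operator

Let $\mathbf{Rot}(k)$ be the fiber of $\mathbf{Rot}$ on $\mathfrak h$. It is affine in $k$ with bounded coefficients. On the plane waves $e^{\mathrm i\gamma^*\cdot x}$ it has eigenvalues $0$ and $\pm|k+\gamma^*|$ [DL14a, Lemma A.4]. The Fourier coefficients $\hat w(m)$ of $\vartheta\mapsto w(\vartheta)$ are operators on $\mathfrak h$ with rapidly decaying norms. Define the selfadjoint operator

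$$
\bigl(T(k,\omega)u\bigr)(m)=\mathbf{Rot}(k+\Omega m)\,u(m)-\omega\sum_{m'}\hat w(m-m')\,u(m').
$$

Translating sites by $n$ replaces $k$ by $k+\Omega n$. Translating $k$ by $\Gamma^*$ gives a sitewise unitary equivalence. We write $T_\Lambda=\mathbf{Rot}_\Lambda-\omega w_\Lambda$ for the compression to $\Lambda\subset\mathbb Z^3$, and set

$$s_N(k,\omega)=\inf\{\|T(k,\omega)u\|:\ \|u\|=1,\ \operatorname{supp}u\subset\Lambda_N\}.$$

**Lemma 2.1.** *If $\operatorname{dist}(\omega,\sigma(\mathbf M))\le\eta$ for some $\varphi$ and $\eta>0$, there are $k\in[0,1]^3$ and $u$ with*

$$\|u(0)\|=1,\qquad\|u(m)\|\le C\langle m\rangle^2,\qquad\|(T(k,\omega)u)(m)\|\le C\eta\langle m\rangle^2 .$$

*Proof.* Consider $\mathbf{Rot}-\omega w(\lambda Ax+\varphi)$ on $L^2(\mathbb T^3_\varphi\times\mathbb R^3_x)$. Expanding in $e^{\mathrm im\cdot(\lambda Ax+\varphi)}$ and applying the Zak transform turns it into $\int^\oplus T(k,\omega)\,\mathrm dk$. A uniform bound on $T(k,\omega)^{-1}$ therefore bounds $(\mathbf{Rot}-\omega w)^{-1}$ for almost every $\varphi$, and for every $\varphi$ by norm continuity.

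Hence $\|Tu\|\le C\eta\|u\|$ for some $k$ and $u\neq0$. The numbers

$$F(n)=\sum_m\langle m-n\rangle^{-4}\bigl(\|u(m)\|^2+\eta^{-2}\|(Tu)(m)\|^2\bigr)$$

sum to at most $C\|u\|^2$. So $0<F(n)\le C\|u(n)\|^2$ for some $n$. Translate $n$ to $0$ and normalize. ∎

**Lemma 2.2.** *Let $\Pi$ project each $u(m)$ onto the plane waves with $|k+\Omega m+\gamma^*|\le\varrho$. For a sufficiently large constant $\varrho$, the following hold uniformly in $\Omega$, $k$, $\Lambda$ and $\omega\in I_+$.*

1. *The compression of $T_\Lambda$ to $\operatorname{ran}(1-\Pi)$ has an inverse of norm at most $C$. Consequently $\|u\|\le C(\|T_\Lambda u\|+\|\Pi u\|)$.*
2. *For finite $\Lambda$, the spectrum of $M_\Lambda(k)=w_\Lambda^{-1}\mathbf{Rot}_\Lambda$ in $I_+$ consists of at most $C|\Lambda|$ eigenvalues, counted with multiplicity.*

*Proof.* (1) Split $\operatorname{ran}(1-\Pi)$ into the kernel of $\mathbf{Rot}_\Lambda$ and its complement. The first diagonal block of $T_\Lambda$ is at most $-c$. The second has an inverse of norm at most $(\varrho-C)^{-1}$. The off-diagonal blocks are bounded independently of $\varrho$, so a Schur complement gives the inverse. The inequality follows because $(1-\Pi)T_\Lambda\Pi$ is bounded.

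(2) The operator $M_\Lambda$ is selfadjoint for $\langle\cdot,w_\Lambda\cdot\rangle$, and $T_\Lambda=w_\Lambda(M_\Lambda-\omega)$. By (1), $\Pi$ is injective on the spectral subspace of any subinterval of $I_+$ of small fixed length. Its rank on $\Lambda$ is at most $C|\Lambda|$. ∎

### 2.2 Good sites and shielded sets

An exponent $q\ge30$ will be fixed in Section 3.2.

**Definition 2.3.** A site $n$ is *$R$-good* at $(k,\omega)$ if all $u$ in the domain of $T$ satisfy

$$\|u(n)\|\le R^{2q}\,\|1_{\Lambda_R(n)}Tu\|+\tfrac12\|u\|_\infty .$$

A set $\Lambda$ is *$\ell$-shielded* if $|\Lambda|\le\ell^4$ and every site within distance $2\ell$ of both $\Lambda$ and its complement is $\sqrt\ell$-good. We then write $\Lambda^+$ for the $3\ell$-neighborhood of $\Lambda$.

An $R$-good site is also $R'$-good for $R'\ge R$.

**Lemma 2.4 (Cutoff).** *Let $\ell$ be large and $T'=T(k',\omega')$, where $|k'-k|+|\omega'-\omega|\le\ell^{-2q}$.*

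1. *If all sites of $\Lambda_\ell(n)$ are $\sqrt\ell$-good at $(k,\omega)$, then*
$$\|u(n)\|\le4\ell^q\,\|1_{\Lambda_{2\ell}(n)}T'u\|+O(\ell^{-\infty})\|u\|_\infty .$$
2. *If $\Lambda$ is $\ell$-shielded at $(k,\omega)$, then*
$$\|T'1_\Lambda u\|\le\ell^{2q}\,\|1_{\Lambda^+}T'u\|+O(\ell^{-\infty})\|u\|_\infty .$$

*Proof.* (1) Put $R=\sqrt\ell$. At a good site $m$, apply the definition to $1_{\Lambda_{2R}(m)}u$. The truncation costs $O(\ell^{-\infty})\|u\|_\infty$ by the decay of $\hat w$. Replacing $T$ by $T'$ costs at most $C\ell^{1-q}$ times the maximum of $\|u(\cdot)\|$ on $\Lambda_{2R}(m)$. Thus

$$\|u(m)\|\le\ell^q\|1_{\Lambda_R(m)}T'u\|+\tfrac34\max_{m'\in\Lambda_{2R}(m)}\|u(m')\|+O(\ell^{-\infty})\|u\|_\infty .$$

Iterate this $\lfloor R/2\rfloor$ times, starting at $n$.

(2) Write $T'1_\Lambda u=1_\Lambda T'u+[T',1_\Lambda]u$. The commutator couples only sites on opposite sides of the boundary of $\Lambda$. Pairs at distance greater than $\ell$ contribute $O(\ell^{-\infty})\|u\|_\infty$. Part (1) applies to both sites of every other pair. These pairs contribute at most $C|\Lambda|\ell^q\|1_{\Lambda^+}T'u\|+O(\ell^{-\infty})\|u\|_\infty$. ∎

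**Lemma 2.5 (Improving a quasimode).** *Let $\Lambda$ be $\ell$-shielded at $(k,\omega)$. Suppose a unit vector $u$ supported in $\Lambda$ satisfies $\|T(k,\omega)u\|\le\delta\le\ell^{-3q}$. Then for every $k'$ with $|k'-k|\le\delta$ there are $\omega'$ and a unit vector $u'$ supported in $\Lambda$ such that*

$$|\omega'-\omega|\le C\delta,\qquad\|T(k',\omega')u'\|=O(\ell^{-\infty}).$$

*Proof.* For large $C$, the vector $u$ is within distance $1/2$ of the spectral subspace of $M_{\Lambda^+}(k')$ for $[\omega-C\delta,\omega+C\delta]$. By Lemma 2.2 this subspace has dimension at most $\ell^C$. It therefore contains a unit eigenvector $f$ with $\|1_\Lambda f\|\ge\ell^{-C}$. Let $\omega'$ be its eigenvalue. Since $T(k',\omega')f$ vanishes on $\Lambda^+$, Lemma 2.4(2) shows that $u'=1_\Lambda f/\|1_\Lambda f\|$ works. ∎

### 2.3 Closed isofrequency surfaces

This is the only step in which Assumption 1.3 is used.

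**Lemma 2.6.** *Put $\ell_0=\lambda^{-4/5}$ and $L=\lambda^{-2}$. If $I$ and $\lambda$ are small, then for all $A\in\mathcal A$, $\omega\in I$ and $k$ there is an $\ell_0$-shielded set $\Lambda\ni0$ with $\Lambda^+\subset\Lambda_L$.*

*Proof.* Choose $d>0$ so that distinct translates of $K$ are at least $4d$ apart. Multiplying on both sides by $\operatorname{diag}(\tau_\varepsilon,\tau_\mu)$ shows that $\mathbf{Rot}(\xi)-\omega w(\vartheta)$ is invertible unless $\omega=\tau(\vartheta)\omega_n(\xi)$ for some $n$. By compactness, for small $I$ the inverse is uniformly bounded when $\omega\in I$ and $\operatorname{dist}(\xi,K+\Gamma^*)\ge d$.

Suppose $\xi=k+\Omega n$ satisfies this condition. Let $G(m)$ be the Fourier coefficients in $\vartheta$ of the inverse. Both $G(m)$ and $G(m)\mathbf{Rot}(\xi)$ decay rapidly in norm. If $T^0$ denotes $T$ with every $\mathbf{Rot}(k+\Omega m)$ replaced by $\mathbf{Rot}(\xi)$, then

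$$u(n)=\sum_mG(n-m)\,(T^0u)(m).$$

Take $R=\sqrt{\ell_0}$. The terms with $|m-n|>R$ contribute $O(R^{-\infty})\|u\|_\infty$. In the other terms, $(T^0u)(m)=(Tu)(m)+O(\lambda|m-n|)\|u\|_\infty$. Hence

$$\|u(n)\|\le C\|1_{\Lambda_R(n)}Tu\|+C\lambda\|u\|_\infty ,$$

and $n$ is $\sqrt{\ell_0}$-good.

If $\operatorname{dist}(k,K+\Gamma^*)\ge2d$, take $\Lambda=\{0\}$. Otherwise $k$ is within $2d$ of one translate $K+\gamma^*$, and we take

$$\Lambda=\{m:\operatorname{dist}(k+\Omega m,K+\gamma^*)<2d\}.$$

In both cases $\Lambda\subset\Lambda_{C/\lambda}$, so $|\Lambda|\le\ell_0^4$. Since $\lambda\ell_0\to0$, every site $m$ within $2\ell_0$ of both $\Lambda$ and its complement has $\operatorname{dist}(k+\Omega m,K+\Gamma^*)\ge d$. ∎

## 3 Multiscale analysis of the dual operator

The parameters $(\Omega,\omega,k)$ now range over $\mathcal P=[-1,1]^9\times I_+\times[0,1]^3$.

### 3.1 Resonant parameters

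**Lemma 3.1.** *For $\beta\ge30$ and $N\ge N(\beta)$ there is a compact semialgebraic set $Z(N,\beta)\subset\mathcal P$ of complexity at most $N^C$, with $C$ independent of $\beta$, such that*

$$\{s_N\le N^{-\beta}\}\subset Z(N,\beta)\subset\{s_{2N}\le N^{-\beta/3}\},\qquad|Z(N,\beta)|\le N^{-\beta/3}.$$

*Proof.* To suppress boundary states, consider

$$T^{\rm a}=T_{\Lambda_{2N}}+\mathrm i\kappa\,1_{\Lambda_{2N}\setminus\Lambda_N}$$

with a small constant $\kappa>0$. Cover $\mathcal P$ by $N^C$ closed cubes of side $c/N$. On each cube, freeze $\Pi$ at the center.

The operator $T^{\rm a}$ is affine in the parameters and close in norm to the value of $T_{\Lambda_{2N}}$ at the center. By Lemma 2.2, its compression to $\operatorname{ran}(1-\Pi)$ is inverted by a Neumann series with ratio at most $1/4$. The Schur complement $F$ is a matrix of size at most $CN^3$, and

$$\|F^{-1}\|\le\|(T^{\rm a})^{-1}\|\le C(1+\|F^{-1}\|).$$

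Truncating the series after $N$ terms gives a polynomial matrix $F_N=F+O(4^{-N})$. On this cube, define $Z(N,\beta)$ by

$$|\det F_N|^2\le C_1N^{-2\beta}\,\|\operatorname{adj}F_N\|_{\rm HS}^2 .$$

This has the stated complexity. For large $C_1$ it contains $\{s_N\le N^{-\beta}\}$.

Conversely, at each point of $Z(N,\beta)$ some unit vector $u$ satisfies $\|T^{\rm a}u\|\le CN^{2-\beta}$. The imaginary part of $\langle u,T^{\rm a}u\rangle$ gives $\|1_{\Lambda_{2N}\setminus\Lambda_N}u\|\le CN^{1-\beta/2}$. By the decay of $\hat w$, the extension of $u$ by zero satisfies $\|Tu\|\le CN^{1-\beta/2}$. This proves the second inclusion.

It also places $\omega$ within $CN^{1-\beta/2}$ of an eigenvalue of $M_{\Lambda_{2N}}(k)$. Lemma 2.2(2), on a slightly larger interval, and Fubini's theorem give the measure bound. ∎

### 3.2 Shielded sets at all scales

Let $C_*$ be the constant of Lemma A.1 for the two sets used in Lemma 3.2 below. It depends only on the complexity exponent in Lemma 3.1. Put

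$$a_1=C_*,\qquad a_{i+1}=C_*(a_i+1),\qquad a=4a_4,\qquad N_{j+1}=N_j^{\,a}.$$

Choose $q$ large in terms of these numbers, and then $\alpha$ large in terms of $q$. All these exponents are absolute. The first scale is $N_0=\lambda^{-P_0}$, with $P_0\ge3$ chosen in Section 3.5.

For given $(\Omega,\omega)$, call $k$ *$j$-resonant* if $(\Omega,\omega,k')\in Z(N_j,q)$ for some $k'\in k+\mathbb Z^3$. Thus $s_{N_j}(k,\omega)>N_j^{-q}$ at nonresonant points. Also set $Z_j=Z(N_j/2,\alpha)$.

Fix a coordinate direction $\nu\in\{1,2,3\}$. The other two coordinates $k^\perp\in[0,1]^2$ label a *segment* in $[0,1]^3$. We call $(\Omega,\omega,k^\perp)$ *admissible* if the following hold for all $j\ge0$.

- **(E1)** For every $k$, at least one of the annuli $N_j^{a_i}\le|m|\le N_j^{a_i+1}$, $1\le i\le4$, contains no $m$ for which $k+\Omega m$ is $j$-resonant.
- **(E2)** If $k$ lies on the segment and is $j$-resonant, then $k+\Omega m$ is not $j$-resonant for $N_j^{a_1}\le|m|\le N_{j+1}^{a_1}$.
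- **(E3)** Divide the segment into $\lceil N_j^{2q}\rceil$ equal closed pieces $J$. Each set
$$F_J=\{\omega':(\Omega,\omega',k)\in Z_{j+1}\text{ for some }k\in J\}$$
either contains $\omega$ or has distance greater than $N_j^{-\alpha/5}$ from $\omega$.

**Lemma 3.2.** *The inadmissible triples have measure at most $CN_0^{-1}$.*

*Proof.* Fix $j$ and put $N=N_j$, $\rho=N^{-q/6}$. Outside a set of $(\Omega,\omega)$ of measure at most $\rho$, the $j$-resonant points of $[0,1]^3$ have measure at most $\rho$. By (A3) they are then covered by $N^C\rho^{-2}$ balls of radius $\rho$.

For (E1), consider

$$S=\{(\Omega,\omega,t_1,\dots,t_4):\ t_i\in[0,1]^3,\ \text{and for some $k$ all $k+t_i$ are $j$-resonant}\}.$$

For nonexceptional $(\Omega,\omega)$, its section in $\mathbb R^{12}$ is covered by $C\rho^{-3}(N^C\rho^{-2})^4$ balls of radius $C\rho$. Hence $|S|\le N^C\rho$. By (A1), $S$ has complexity at most $N^C$. For large $q$, Lemma A.1 with $n=4$ and $b_i=a_i+1$ shows that (E1) fails on a set of measure at most $N^{-1}$.

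For (E2), let $S'$ consist of those $(\Omega,\omega,k^\perp,t)$, $t\in[0,1]^3$, for which $k$ and $k+t$ are both $j$-resonant for some $k$ on the segment. Outside a set of triples of measure at most $\rho$, the resonant part of the segment consists of at most $N^C$ intervals of total length at most $\rho$. The section of $S'$ then lies in the $\rho$-neighborhood of $N^C$ translates of the resonant set. So $|S'|\le N^C\rho$. Lemma A.1 with $n=1$ and $b_1=aa_1$ again gives the bound $N^{-1}$.

For (E3), each $F_J$ has at most $N_{j+1}^C$ components. For fixed $(\Omega,k^\perp)$, the excluded $\omega$ therefore have measure at most $N^{2q+Ca-\alpha/5}\le N^{-1}$. Now sum over $j$. ∎

From now on $\Omega$ comes from some $A\in\mathcal A$, $\omega\in I$, and $\lambda$ is small.

**Proposition 3.3.** *Suppose (E1) holds for all $j$. Then for all $j$ and $k$:*

1. *If $k+\Omega n$ is not $j$-resonant, then $n$ is $N_j$-good.*
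2. *The cube $\Lambda_{4\ell}$ is $\ell$-shielded for some $\ell\in[N_j^{a_1},N_{j+1}^{1/4}]$.*

*Proof.* Statement (1) at level $j$ implies (2) at level $j$. Indeed, take $\ell=N_j^{a_i}$ for the annulus supplied by (E1). All sites with $2\ell\le|m|\le6\ell$ are $N_j$-good, hence $\sqrt\ell$-good.

To prove (1) at level $j$, we may assume $n=0$. There is an $\ell$-shielded set $\Lambda\ni0$ with $\Lambda^+\subset\Lambda_{N_j}$ and $N_j^c\le\ell\le N_j^{1/2}$, where $c>0$ is independent of $j$ and $\lambda$. For $j=0$ it comes from Lemma 2.6, and otherwise from (2) at level $j-1$. By Lemma 2.4,

$$\|u(0)\|\le\|1_\Lambda u\|\le N_j^q\|T1_\Lambda u\|\le N_j^{2q}\|1_{\Lambda_{N_j}}Tu\|+O(N_j^{-\infty})\|u\|_\infty .$$

This closes the induction. ∎

### 3.3 Construction of eigenvectors

**Proposition 3.4.** *Let $(\Omega,\omega,k^\perp)$ be admissible, and suppose $(\Omega,\omega,k_0)\in Z_0$ for some $k_0$ on the segment. Then $T(k,\omega)u=0$ for some $k$ on the segment and some unit vector $u$. Moreover, $\|u(m)\|\le C_{\lambda,b}\langle m\rangle^{-b}$ for every $b$.*

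*Proof.* Suppose $k_j$ lies on the segment and $(\Omega,\omega,k_j)\in Z_j$. Then a unit vector $u_j$ supported in $\Lambda_{N_j}$ satisfies

$$\|T(k_j,\omega)u_j\|\le\delta_j:=N_j^{-\alpha/4}.$$

Its support lies in the shielded cube of Proposition 3.3(2), and $\delta_j\le\ell^{-3q}$ because $\alpha$ is large. Lemma 2.5 gives $\omega'$ with $|\omega'-\omega|\le C\delta_j$ and $(\Omega,\omega',k_j)\in Z_{j+1}$.

Let $J$ be a piece containing $k_j$. Then $\omega'\in F_J$, so (E3) gives $\omega\in F_J$. This produces $k_{j+1}\in J$ with $(\Omega,\omega,k_{j+1})\in Z_{j+1}$.

The points $k_j$ converge to some $k$, with $|k-k_j|\le CN_j^{-2q}$. Hence

$$\|T(k,\omega)u_j\|\le CN_j^{-2q},$$

and $k$ is $j$-resonant for every $j$. By (E2) and Proposition 3.3(1), every site with $|m|\ge N_0^{a_1}$ is $|m|^{1/4}$-good at $(k,\omega)$. Lemma 2.4(1) with $\ell=|n|/2$ gives, for $2N_0^{a_1}\le|n|\le N_j$,

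$$\|u_j(n)\|\le C|n|^qN_j^{-2q}+O(|n|^{-\infty})\le C|n|^{-q}.$$

The $u_j$ therefore have uniformly small tails. By Lemma 2.2, $\|\Pi u_j\|\ge c$, and $\Pi$ has finite rank at each site. So any weak limit point $u$ is nonzero, and it satisfies $T(k,\omega)u=0$. Normalize $u$ and apply Lemma 2.4(1) once more to obtain the decay. ∎

### 3.4 Starting the iteration

We need more segments meeting $Z_0$ than Lemma 3.2 can exclude.

**Proposition 3.5.** *For every $p$ there are $P$ and $p_2$, independent of $P_0$, such that the following holds for small $\lambda$ and all $A\in\mathcal A$. Outside a set of measure at most $\lambda^{p+1}$, each $\omega\in I$ with $\operatorname{dist}(\omega,\sigma(\mathbf M))\le\lambda^P$ has a direction $\nu$ for which*

$$\bigl|\{k^\perp:(\Omega,\omega,k)\in Z_0\text{ for some $k$ on the segment}\}\bigr|\ge\lambda^{p_2}.\tag{3.1}$$

*Proof.* Let $\delta=\lambda^{p_1}$ with $p_1\ge3q$ large in terms of $p$, and put $P=p_1+2q+9$. Choose $\beta$ so large in terms of $P_0$ that $Z_*:=Z(L,\beta)\subset Z_0$. The complexity of $Z_*$ is at most $\lambda^{-C}$, *independently of $P_0$*.

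Suppose $\operatorname{dist}(\omega,\sigma(\mathbf M))\le\lambda^P$, and take $k,u$ from Lemma 2.1. The truncation $f=1_{\Lambda_{2L}}u$ satisfies

$$\|f\|_\infty\le CL^2,\qquad\|1_{\Lambda_L}Tf\|\le CL^4\lambda^P+O(\lambda^\infty).$$

With $\Lambda$ from Lemma 2.6, Lemma 2.4 gives $\|T1_\Lambda f\|\le\delta$, while $\|1_\Lambda f\|\ge1$. By Lemma 2.5, the function

$$g(k')=\min\{\omega'\in[\omega-C\delta,\omega+C\delta]:(\Omega,\omega',k')\in Z_*\}$$

is defined on a cube of side $c\delta$ in $[0,1]^3$. It has complexity at most $\lambda^{-C}$. By (A1) and (A2), it is continuous on a subcube $Q$ of side $(\lambda\delta)^C$.

Let $\omega''$ be a median of $g$ on $Q$. One of the three coordinate projections of $\{g=\omega''\}\cap Q$ has relative area at least $1/10$. Otherwise two independent uniform points of $Q$ would, with probability at least $7/10$, be joined by three coordinate segments missing this level set. They would then lie strictly on the same side of the median, an event of probability at most $1/2$.

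By (A3), that projection contains a square of side $\kappa_1=(\lambda\delta)^C$. Let $\mathcal G$ be the set of $\omega'$ for which some coordinate projection of $\{k:(\Omega,\omega',k)\in Z_*\}$ contains a square of side $\kappa_1$. We have shown that $\operatorname{dist}(\omega,\mathcal G)\le C\delta$.

By (A1), $\mathcal G$ has at most $\lambda^{-C}$ components. Hence all our $\omega$ belong to $\mathcal G$, except for a set of measure at most $\lambda^{-C}\delta\le\lambda^{p+1}$. On $\mathcal G$, (3.1) holds with $\lambda^{p_2}=\kappa_1^2$. ∎

### 3.5 Proof of Theorem 1.4

Take $P_0=p_2+2p+11$. For fixed $\Omega$, let $Y_\nu$ be the Borel set of admissible $(\omega,k^\perp)$, $\omega\in I$, whose segment meets $Z_0$. Let $\mathcal E$ consist of those $\omega$ for which some $Y_\nu$ has a section of positive area.

**(1)** By Lemma 3.2, the pairs $(\Omega,\omega)$ whose inadmissible $k^\perp$ have area at least $\lambda^{p_2}$, for some $\nu$, form a set of measure at most $C\lambda^{P_0-p_2}$. Discard those $A$ for which the $\omega$-section of this set has measure greater than $\lambda^{p+1}$. They have measure at most

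$$C\lambda^{P_0-p_2-p-1-9}=C\lambda^{p+1}.$$

Discard also the null set on which $\Omega m\in\Gamma^*$ for some $m\ne0$. This defines $\mathcal A_\lambda$, and Proposition 3.5 gives (1).

**(2)** Insert the vector from Proposition 3.4 into (1.1). The series converges in $L^2_{\rm loc}$ and solves $\mathbf{Rot}\,\Psi=\omega w\Psi$. Its terms belong to distinct characters of $\Gamma$, so averaging over lattice translations recovers each of them. Hence $\Psi\ne0$.

**(3)** For some $\nu$, the part of $Y_\nu$ over $\mathcal E'$ has positive measure. Choose $(k,u)$ from Proposition 3.4 measurably in $(\omega,k^\perp)$, using the Jankov–von Neumann theorem. By Lusin's theorem, restrict to a compact set $Y$ of positive measure on which $(k,u)$ is continuous and $u$ has small oscillation.

For two points of $Y$, selfadjointness gives

$$(\omega-\omega')\langle u,w_{\mathbb Z^3}u'\rangle=\langle u,(\mathbf{Rot}(k)-\mathbf{Rot}(k'))u'\rangle .$$

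Thus $|\omega-\omega'|\le C|k-k'|$. On the compact set of momenta obtained from $Y$, the frequency is therefore a Lipschitz function $\omega(k)$, and $u=u_k$ is continuous.

Extend $\omega$ to a Lipschitz function on $\mathbb R^3$. The map $k\mapsto(\omega(k),k^\perp)$ takes our set of momenta onto $Y$. By the area formula, this set contains a compact $K'\subset(0,1)^3$ of positive measure on which $\omega$ is differentiable and $|\nabla\omega|\ge2v>0$. The image of Lebesgue measure on $K'$ under $\omega$ is absolutely continuous.

Let $\Psi_k$ be the wave (1.1) built from $u_k$, and define

$$\mathcal Wg=\int_{K'}g(k)\,\Psi_k\,\mathrm dk .$$

By unitarity of the Zak transform, its $m$th term has norm at most $C_\lambda\langle m\rangle^{-4}\|g\|_{L^2(K')}$. So $\mathcal W$ is bounded into $L^2(\mathbb R^3,\mathbb C^6)$, and $\mathbf M\mathcal Wg=\mathcal W(\omega g)$. It therefore intertwines the spectral projections. Every $\mathcal Wg$ has an absolutely continuous spectral measure carried by $\mathcal E'$.

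Also $\mathcal W\ne0$. Indeed, $k\mapsto\Psi_k$ is continuous into $L^2_{\rm loc}$, so averages near a density point $k$ of $K'$ converge to $\Psi_k\ne0$.

Finally, multiplication by $e^{\mathrm i\xi\cdot x/t}$ translates $k$ by $\xi/t$ in each term of $\mathcal W$, and $t(\omega(k)-\omega(k-\xi/t))\to\xi\cdot\nabla\omega(k)$ on $K'$. Continuity of translations in $L^2$ and dominated convergence give, for $f\in C_c^\infty(\mathbb R^3)$,

$$f(x/t)\,e^{-\mathrm it\mathbf M}\mathcal Wg-e^{-\mathrm it\mathbf M}\mathcal W\bigl(f(\nabla\omega)g\bigr)\longrightarrow0 .$$

Choose $f=1$ on the ball of radius $v$, with support in the open ball of radius $2v$. Any nonzero $\Phi=\mathcal Wg$ then satisfies (3). ∎

### 3.6 Comparison to existing literature

The closest result in spirit is that of Fedotov and Klopp [FK02]. They relate the spectral type of one-dimensional adiabatic quasi-periodic operators to their isoenergy curves. In higher dimensions, Krüger obtained absolutely continuous spectrum at small coupling [Krü13]. Karpeshina, Parnovski and Shterenberg proved that the absolutely continuous spectrum of $-\Delta+V$ contains a half-line when $V$ is a trigonometric polynomial with generic frequencies [KPS26]. They also proved ballistic transport [KPS21]. Their conclusion has no exceptional energies, but their eigenfunctions are small perturbations of plane waves. We know of no earlier result for adiabatic modulations of fixed amplitude in dimension greater than one, nor one that derives extended states of a quasi-periodic medium from a periodic ray.

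Several ingredients are borrowed:

- Passing from dual eigenvectors to absolutely continuous spectrum is Aubry duality, as in [BLT83].
- Eliminating double resonances goes back to [BG00]. The use of several widely separated annuli is Bourgain's [Bou07]; see also [JLS20, KPS26]. Lemma A.1 is a version of his elimination lemma.
- Polynomial thresholds and eigenvalue variation in place of Cartan's lemma were used by Berti and Bolle [BB13].
- Bounded regions of momentum space underlie the computational method of [MCLO18] for incommensurate bilayers.

The new steps are Propositions 3.4 and 3.5. They replace the tracking of a simple, transversal eigenvalue branch by endpoint counting, and so make no demands on the minibands.

## 4 From rays to spectrum

### 4.1 Reduction to a scalar $\Psi$DO

By [DL14a, Corollary 4.3], $\mathbf M$ is unitarily equivalent to the Weyl quantization of a selfadjoint equivariant symbol

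$$\mathcal M=\tau(Ar+\varphi)\,\mathbf M_0(k)+\lambda\mathcal M_1(r),$$

where $\mathbf M_0(k)$ is the periodic fiber operator. The normalization of $\tau_\varepsilon,\tau_\mu$ at the origin made there plays no role. We use a local form of the adiabatic construction of [PST03, DL14b].

**Lemma 4.1.** *There is a real symbol $h\sim h_0+\lambda h_1+\cdots$ on $\mathbb R^3\times B$, periodic in $r$, with the following property. Let $H=h^{\rm w}(r,-\mathrm i\lambda\nabla_r)$ quantize a real extension of $h$ from a ball $B'\Subset B$, with all derivatives bounded. Suppose $f\in L^2(\mathbb R^3)$ is a unit vector whose momenta lie in a fixed compact subset of $B'$, up to $O(\lambda^\infty)$. Then*

$$\operatorname{dist}(\omega,\sigma(\mathbf M))\le C\|(H-\omega)f\|+O(\lambda^\infty).$$

*Proof.* Choose a smooth unit eigenvector $\phi_n(k)$ on $B$. We solve $\mathcal M\sharp U=U\sharp h$ as a formal series, starting with $U=\phi_n$ and $h=h_0$. If the difference of the two sides is $\lambda^jR+O(\lambda^{j+1})$, add $\lambda^j\langle\phi_n,R\rangle$ to $h$ and add

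$$-\lambda^j(\tau\mathbf M_0-h_0)^{-1}\bigl(R-\langle\phi_n,R\rangle\phi_n\bigr)$$

to $U$. Here the scalar product is the weighted one, and the inverse is taken on $\phi_n^\perp$.

Next replace $U$ by $U\sharp(U^*\sharp U)^{-1/2}$ and conjugate $h$ accordingly. Then $U^*\sharp U=1$, and $h=U^*\sharp\mathcal M\sharp U$ is real. Take Borel sums, cut off in $k$, and extend equivariantly. The quantization of $U$ maps $f$ to the required quasimode of $\mathbf M$, of norm $1+O(\lambda^\infty)$. ∎

We always choose a periodic extension. Then $H$ has Floquet fibers $H(\theta)=h^{\rm w}(r,\lambda(-\mathrm i\nabla_r+\theta))$ on $\mathbb R^3/2\pi A^{-1}\mathbb Z^3$.

### 4.2 Proof of Theorem 1.5

**(1)** Assumption 1.3 persists for $\tau$ near $1$ after slightly enlarging $K$. Nonzero curvature is the isoenergetic nondegeneracy condition for the integrable Hamiltonian $\omega_n(k)$.

The smooth isoenergetic KAM theorem [Pös82, BH91] gives the following for $\tau$ near $1$. For every $\omega$ near $\omega_*$ and $A\in\mathcal A$, the level set $\{h_0=\omega\}$ contains an invariant graph $k=\nabla S(r)$, with $S$ linear plus periodic. Its vector field

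$$X=\nabla_kh_0(r,\nabla S)\cdot\nabla_r$$

is smoothly conjugate to a constant Diophantine field $V\ne0$. All bounds are uniform in $\omega$ and $A$.

We use the standard WKB construction on this torus; compare [AK99]. On smooth periodic functions,

$$e^{-\mathrm iS/\lambda-\mathrm i\theta\cdot r}(H-\omega)\,e^{\mathrm iS/\lambda+\mathrm i\theta\cdot r}\sim\lambda\bigl(-\mathrm iX+b+\theta\cdot\nabla_kh_0\bigr)+\lambda^2D_2+\cdots,$$

where $b$ is smooth and the $D_j$ are differential operators. The equation $Xf=g-\bar g$ is solvable for every smooth $g$, where $\bar g$ is the invariant mean. The first transport equation therefore has a nowhere vanishing solution. Each later one is solved by choosing the next coefficient of the quasi-eigenvalue.

We obtain Floquet quasimodes with error $O(\lambda^{P+1})$ and quasi-eigenvalues

$$E(\theta)=\omega+\lambda(\bar b+\theta\cdot V)+O(\lambda^2),$$

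continuous in $\theta$ on bounded sets. Selfadjointness gives $\operatorname{Im}E=O(\lambda^{P+1})$. Since $V\ne0$, some bounded $\theta$ satisfies $\operatorname{Re}E(\theta)=\omega$.

Multiply this quasimode by a sufficiently slowly varying cutoff and apply Lemma 4.1. We get $\operatorname{dist}(\omega,\sigma(\mathbf M))\le\lambda^P$ for *every* $\omega\in I$. Theorem 1.4 completes the proof of (1).

**(2)** Choose $B'\Subset B$ concentric with $B$ and containing the momenta of the level set. The function $h_0-\omega_*$ has constant sign over $B\setminus B'$. Extend $h$ by interpolating to a constant on the same side of $\omega_*$. For small $I$, the operator $H-\omega$ is then elliptic outside a compact set of momenta in $B'$. Lemma 4.1 gives

$$\operatorname{dist}(\omega,\sigma(\mathbf M))=O(\lambda^\infty)\qquad\text{for }\omega\in\sigma(H)\cap I.\tag{4.1}$$

Near $I$, the spectrum of $H(\theta)$ consists of continuous eigenvalues $E_j(\theta)$. Their ranges $\mathfrak b_j$ are intervals of length $O(\lambda)$. At regular energies, the sharp Weyl law [DS99] bounds the number of eigenvalues in a window of length $O(\lambda)$ by $C\lambda^{-2}$. So each point of $I$ lies in at most $C\lambda^{-2}$ of the $\mathfrak b_j$.

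Take $\chi\in C_c^\infty(I)$ equal to $1$ on an interval $I'\ni\omega_*$. Take $f$ with $\hat f$ smooth, supported close to $t_0$, and nonzero at $t_0$. For $\omega\in I'$ put

$$g_\omega(E)=\chi(E)\,f\bigl((\omega-E)/\lambda\bigr),\qquad F_\omega(\theta)=\operatorname{tr}g_\omega(H(\theta)).$$

The Fourier coefficient of $F_\omega$ associated with $\gamma$ is the integral over a cell of the kernel of $g_\omega(H)$ at $(r+\gamma,r)$. Up to $O(\lambda^\infty)$, only rays of frequency $\omega$, displacement $\gamma$ and period in $\operatorname{supp}\hat f$ contribute to it. By hypothesis, compactness and the implicit function theorem, there is exactly one such ray for $(\omega,A)$ near $(\omega_*,A_0)$.

The microlocal Gutzwiller formula [CRR99, SZ02] states that a primitive nondegenerate orbit with period $t$ and linearized Poincaré map $\mathsf P$ contributes a term of modulus

$$\frac{t\,|\hat f(t)|}{2\pi\,|\det(1-\mathsf P)|^{1/2}}+O(\lambda).$$

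The real subprincipal symbol affects only its phase. Thus the oscillation of $F_\omega$ in $\theta$ is at least some $c>0$. Integrating over $I'$ gives

$$c|I'|\le\sum_j\int_{\mathfrak b_j\cap I}\int_{I'}|g_\omega'(E)|\,\mathrm d\omega\,\mathrm dE\le C\sum_j|\mathfrak b_j\cap I|\le C\lambda^{-2}\,|\sigma(H)\cap I| .$$

Together with (4.1) and Theorem 1.4, this yields $|\sigma_{\rm ac}(\mathbf M)\cap I|\ge c\lambda^2-\lambda^p$. ∎

## A Semialgebraic sets

### A.1 Standard facts

The number of variables is bounded throughout, all sets lie in a fixed box, and $D\ge2$.

- **(A1)** A set defined from sets of complexity $D$ by a first-order formula of fixed length has complexity at most $D^C$, and at most $D^C$ components. The boundary of a semialgebraic set has positive codimension. So does the set where a semialgebraic function fails to be $C^1$ [BPR06].
- **(A2)** For $\rho\le1$, the $\rho$-neighborhood of a set of complexity $D$ and positive codimension has measure at most $D^C\rho$ [Won93].
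- **(A3)** The $\rho$-neighborhood of any set $S$ of complexity $D$ has measure at most $|S|+D^C\rho$. If $|S|>0$, then $S$ contains a cube of side $D^{-C}|S|$. Both follow by applying (A2) to $\partial S$.
- **(A4)** A bounded function of complexity $D$ satisfies $\int|\nabla f|\le D^C\sup|f|$. Indeed, on each coordinate line it has at most $D^C$ intervals of monotonicity.

### A.2 The elimination lemma

We write $\{\cdot\}$ for the componentwise fractional part.

**Lemma A.1.** *Let $\mathcal X$ be a box whose coordinates $x$ include the entries of $\Omega$. Given $c_0$, there is $C_*\ge4$ with the following property. Let $n\le4$, $b_0=1$, and*

$$a_i\ge C_*b_{i-1}\quad(1\le i\le n+1),\qquad b_i\ge a_i\quad(1\le i\le n).$$

*Let $N$ be large, and let $S\subset\mathcal X\times[0,1]^{3n}$ be compact, of complexity at most $N^{c_0}$ and measure at most $N^{-a_{n+1}}$. Then the set of $x$ such that*

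$$(x,\{\Omega m_1\},\dots,\{\Omega m_n\})\in S\quad\text{for some }m_i\text{ with }N^{a_i}\le|m_i|\le N^{b_i}$$

*has measure at most $N^{-1}$.*

*Proof.* Constants may depend on $c_0$. Put $\epsilon_i=N^{-a_i/2}$, $r_i=N^{-a_{i+1}/20}$ and $S_n=S$. Define $S_{i-1}$ as the set of $z=(x,t_1,\dots,t_{i-1})$ for which there are $t\in[0,1]^3$ and a linear map $\Sigma$, $\|\Sigma\|\le\epsilon_i$, such that

$$(z+\Sigma\xi,\ t+\xi)\in S_i\qquad\text{for all }|\xi|\le r_i .$$

These sets are compact and have complexity at most $N^C$.

*Step 1: $|S_i|\le N^{-a_{i+1}/4}$ for all $i$.* We use downward induction. On $S_{i-1}$ choose the lexicographically smallest pair $(t(z),\Sigma(z))$. The map

$$(z,\xi)\mapsto(z+\Sigma(z)\xi,\ t(z)+\xi)$$

takes values in $S_i$ and has Jacobian $\det\bigl(1+(\partial\Sigma)\xi-\Sigma\,\partial t\bigr)$. By (A4), this is at least $1/2$ for all $|\xi|\le r_i$, outside a set of $z$ of measure $N^C\epsilon_i$. Each point has at most $N^C$ regular preimages. For large $C_*$, the area formula gives

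$$|S_{i-1}|\le N^C\bigl(\epsilon_i+r_i^{-3}|S_i|\bigr)\le N^{-a_i/4}.$$

*Step 2: descent from $S_i$ to $S_{i-1}$.* Fix $m_1,\dots,m_i$. The set

$$Y=\{x:(x,\{\Omega m_1\},\dots,\{\Omega m_i\})\in S_i\}$$

has complexity at most $N^{Cb_i}$. Discard all $x$ within $r_i$ of $\partial Y$, or within $r_i$ of a hyperplane on which one of the fractional parts jumps. By (A2), even after summing over all $m_1,\dots,m_i$, we discard measure at most $N^{Cb_i}r_i\le N^{-2}$.

For a remaining $x\in Y$, replace $\Omega$ by

$$\Omega+\frac{\xi\,m_i^{\mathsf T}}{m_i^{\mathsf T}m_i},\qquad|\xi|\le r_i .$$

The new point still lies in $Y$. The last fractional part changes by $\xi$. All preceding coordinates change by a linear map of $\xi$ with norm at most $CN^{b_{i-1}-a_i}\le\epsilon_i$. Thus $(x,\{\Omega m_1\},\dots,\{\Omega m_{i-1}\})\in S_{i-1}$.

After $n$ descents, every $x$ in question has either been discarded or lies in $S_0$. The total measure is at most $4N^{-2}+N^{-a_1/4}\le N^{-1}$. ∎

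## References

- [AK99] J. Asch, A. Knauf, *Quantum transport on KAM tori*, Commun. Math. Phys. **205**, 1999.
- [BB13] M. Berti, P. Bolle, *Quasi-periodic solutions with Sobolev regularity of NLS on $\mathbb T^d$ with a multiplicative potential*, J. Eur. Math. Soc. **15**, 2013.
- [BG00] J. Bourgain, M. Goldstein, *On nonperturbative localization with quasi-periodic potential*, Ann. of Math. **152**, 2000.
- [BH91] H. Broer, G. Huitema, *A proof of the isoenergetic KAM-theorem from the "ordinary" one*, J. Differential Equations **90**, 1991.
- [BLT83] J. Bellissard, R. Lima, D. Testard, *A metal-insulator transition for the almost Mathieu model*, Commun. Math. Phys. **88**, 1983.
- [Bou07] J. Bourgain, *Anderson localization for quasi-periodic lattice Schrödinger operators on $\mathbb Z^d$, $d$ arbitrary*, Geom. Funct. Anal. **17**, 2007.
- [BPR06] S. Basu, R. Pollack, M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.
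- [CRR99] M. Combescure, J. Ralston, D. Robert, *A proof of the Gutzwiller semiclassical trace formula using coherent states decomposition*, Commun. Math. Phys. **202**, 1999.
- [DL14a] G. De Nittis, M. Lein, *The perturbed Maxwell operator as pseudodifferential operator*, Doc. Math. **19**, 2014; arXiv:1302.1956.
- [DL14b] G. De Nittis, M. Lein, *Effective light dynamics in perturbed photonic crystals*, Commun. Math. Phys. **332**, 2014.
- [DL17] G. De Nittis, M. Lein, *Derivation of ray optics equations in photonic crystals via a semiclassical limit*, Ann. Henri Poincaré **18**, 2017.
- [DS99] M. Dimassi, J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.
- [FK02] A. Fedotov, F. Klopp, *Anderson transitions for a family of almost periodic Schrödinger equations in the adiabatic case*, Commun. Math. Phys. **227**, 2002.
- [JLS20] S. Jitomirskaya, W. Liu, Y. Shi, *Anderson localization for multi-frequency quasi-periodic operators on $\mathbb Z^d$*, Geom. Funct. Anal. **30**, 2020.
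- [KPS21] Yu. Karpeshina, L. Parnovski, R. Shterenberg, *Ballistic transport for Schrödinger operators with quasi-periodic potentials*, arXiv:2102.03677.
- [KPS26] Yu. Karpeshina, L. Parnovski, R. Shterenberg, *Bethe–Sommerfeld conjecture and absolutely continuous spectrum of multi-dimensional quasi-periodic Schrödinger operators*, Ann. of Math. **203**, 2026.
- [Krü13] H. Krüger, *Absolutely continuous spectrum for quasi-periodic Schrödinger operators*, arXiv:1306.4395.
- [MCLO18] D. Massatt, S. Carr, M. Luskin, C. Ortner, *Incommensurate heterostructures in momentum space*, Multiscale Model. Simul. **16**, 2018.
- [Pös82] J. Pöschel, *Integrability of Hamiltonian systems on Cantor sets*, Comm. Pure Appl. Math. **35**, 1982.
- [PST03] G. Panati, H. Spohn, S. Teufel, *Space-adiabatic perturbation theory*, Adv. Theor. Math. Phys. **7**, 2003.
- [SZ02] J. Sjöstrand, M. Zworski, *Quantum monodromy and semi-classical trace formulae*, J. Math. Pures Appl. **81**, 2002.
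- [Won93] R. Wongkew, *Volumes of tubular neighbourhoods of real algebraic varieties*, Pacific J. Math. **159**, 1993.
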